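\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\Quad}{Quad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Id}{Id}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\fdiag}[1]{\langle #1\rangle}
\newcommand{\pfis}[1]{\langle\!\langle #1\rangle\!\rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
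\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Witt invariants of hermitian forms in arbitrary index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

Let $k$ be a field of characteristic different from $2$, and let $P$ and $M$ be functors on the field extensions of $k$, with values in sets and in abelian groups respectively. Following Serre \cite{GMS}, a natural transformation $P\to M$ is called an invariant, and the group of invariants is denoted $\Inv(P,M)$. The invariants of an algebraic group are those of its functor of torsors. For the orthogonal group $O_n$, whose torsors are the $n$-dimensional quadratic forms, Serre showed that the exterior powers $\lambda^0,\dots,\lambda^n$ are a basis of the invariants with values in the Witt ring, and that the Stiefel--Whitney classes are a basis of the invariants with values in mod $2$ cohomology.

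Much less is known for the twisted forms $O(A,\sigma)$, where $A$ is a central simple algebra of degree $n$ and $\sigma$ is an orthogonal involution. The torsors are now hermitian forms over $(A,\sigma)$. Garrel constructed a mixed Witt ring $W(k)\oplus W(A,\sigma)$ and operations $\lambda^d$ on hermitian forms \cite{G1,G2}. When $A$ has index at most $2$, he proved that the $\lambda^d$ generate all invariants with values in this ring, with relations governed by the norm form of the underlying quaternion algebra \cite[Thm 4.7]{G4}. Cohomological invariants of high degree were constructed in index $2$ by Berhuy \cite{Ber} and Garrel \cite{G3}. For larger indices, the invariants of Bayer-Fluckiger, Parimala and Qu\'eguiner-Mathieu \cite{BPQ} and of Hu and Lourdeaux \cite{HL} take their values in the unramified cohomology of a generic splitting field. To our knowledge, the Witt invariants of $O(A,\sigma)$ had not been determined for any algebra of index greater than $2$.

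We determine them here with no assumption on $A$. Let $X$ be the Severi--Brauer variety of $A$, and $\cL$ the line bundle on $X$ which becomes $\cO(-2)$ over a splitting field. The right ring of coefficients turns out to be the unramified Witt ring $R=W_\nr(X)\oplus W_\nr(X,\cL)$. Theorem \ref{thm_structure} says that the invariants with values in the mixed Witt ring which vanish at the base point form a free $R$-module of rank $n$. In particular,
\[ \Inv(O(A,\sigma),W)\simeq W(k)\oplus W_\nr(X)^{\lfloor n/2\rfloor}\oplus W_\nr(X,\cL)^{\lceil n/2\rceil}. \]
Every invariant is given by an explicit transfer formula, and the same argument describes the mod $2$ cohomological invariants in all degrees (Theorem \ref{thm_cohom}).

We then find the exact range of indices in which Garrel's theorem remains true. In index $4$ the $\lambda^d$ still generate, and the relations are obtained by replacing the norm form with an Albert form (Theorem \ref{thm_four}). For each $m\ge 3$, there is an algebra of index $2^m$ for which they do not generate, even if one only considers invariants with values in $W$ (Theorem \ref{thm_sharp}).

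The main step is to show that an invariant which vanishes at the base point, and is only defined over the splitting fields of $A$, extends uniquely to all fields. We join a given form to the base point by a pencil. The pencil degenerates only at points whose residue fields split $A$, so Scharlau's reciprocity law prescribes the value of the extension. Beyond the methods of \cite{GMS}, we rely on Karpenko's hyperbolicity theorem \cite{Kar2}, and in index $4$ on the work of Pumpl\"un \cite{Pum} and of Qu\'eguiner-Mathieu and Tignol \cite{QT} on the Witt groups of $X$. The counterexamples come from the Pfister form of a totally decomposable involution, whose cohomology class was shown to be unramified in \cite{BPQ}. To see that this form is not defined over the base field, we use the transfer of an Albert form, an idea due to Barry \cite{Bar}.

\section*{Notations and conventions}

Throughout, $(A,\sigma)$ is a central simple $k$-algebra of degree $n\ge 2$ with an orthogonal involution, and $X$ is its variety of left ideals of reduced dimension $1$. If $K$ splits $A$, then $K(X)$ is purely transcendental over $K$. The rank of an element of $A$ is its rank as a matrix over a splitting field.

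Let $\Sigma$ be the affine space of symmetric elements of $A$, let $U\subset \Sigma$ be the open set of invertible elements, and let $U^\circ\subset U$ be the open set where the reduced characteristic polynomial is separable. We write $\Herm(K)\simeq H^1(K,O(A,\sigma))$ for the set of isometry classes of nondegenerate hermitian forms of reduced dimension $n$ over $(A_K,\sigma_K)$. These are the forms $\fdiag{a}_\sigma:(x,y)\mapsto\sigma(x)ay$ with $a\in U(K)$, and $\fdiag{a}_\sigma\simeq\fdiag{a'}_\sigma$ if and only if $a'=\sigma(g)ag$ for some $g\in A_K^\times$. The base point is $h_0=\fdiag{1}_\sigma$, and an invariant is \emph{normalized} if it vanishes at $h_0$.

For quadratic forms we follow \cite{EKM}. In particular $\pfis{c}=\fdiag{1,-c}$, and $e_1$, $e_2$ are the discriminant and the Clifford invariant. An \emph{Albert form} of an algebra $B$ is a $6$-dimensional form in $I^2$ with Clifford invariant $[B]$. We write $H^*(K)=H^*(K,\Z/2\Z)$.

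By \emph{Serre's theorem} we mean the following statement \cite[Thms 17.3, 27.16]{GMS}: over any field $K$ of characteristic not $2$, $\Inv(\Quad_n,W)$ is a free $W(K)$-module on $\lambda^0,\dots,\lambda^n$, and $\Inv(\Quad_n,H^*)$ is a free $H^*(K)$-module on $w_0,\dots,w_n$. For $n=1$ it describes the invariants of square classes.

\section{Mixed Witt rings and splittings}

\subsection{Mixed Witt rings}

For an extension $K/k$, we set
\[ \tW_0(K)=W(K),\qquad \tW_1(K)=W(A_K,\sigma_K),\qquad \tW(K)=\tW_0(K)\oplus\tW_1(K), \]
the indices being read modulo $2$. We use the following facts from \cite{G1,G2}, which are summarized in \cite[\S 1]{G4}. The group $\tW(K)$ is a commutative $\Z/2\Z$-graded $W(K)$-algebra. A hermitian form $h$ has powers $\lambda^d(h)\in\tW_d(K)$, and $\lambda_t=\sum\lambda^dt^d$ turns orthogonal sums into products. These structures commute with scalar extensions and with hermitian Morita equivalences, which act as the identity on $W(K)$. For the algebra $(K,\Id)$, the sum of the two components is a ring morphism to $W(K)$, and it sends $\lambda^d(q)$ to the usual exterior power.

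Our object of study is the $\tW(k)$-module
\[ I_A=\Inv(\Herm,\tW), \]
whose even component is $\Inv(O(A,\sigma),W)$. When $(A,\sigma)$ is adjoint to an anti-hermitian form of reduced dimension $2r$ over a quaternion algebra $Q$, Morita equivalence identifies $I_A$ with the module $I_Q^{(r)}$ of \cite{G4}.

\subsection{Splittings}

A \emph{splitting} of $(A,\sigma)$ over $K$ is a pair $s=(V,b)$, where $V$ is a left $A_K$-module of dimension $n$ over $K$, and $b$ is a symmetric bilinear form on $V$ with adjoint involution $\sigma_K$. Let $S(K)$ be the set of isomorphism classes of splittings. It is empty unless $K$ splits $A$, in which case $K^\times/K^{\times2}$ acts simply transitively on it by $cs=(V,cb)$.

A splitting is a Morita equivalence with $(K,\Id)$. It gives a bijection $s_*:\Herm(K)\to\Quad_n(K)$, which sends $\fdiag{a}_\sigma$ to $(v,w)\mapsto b(v,aw)$. It also gives a ring morphism $\Phi_s:\tW(K)\to W(K)$, which is bijective on each of the two components. For $h\in\Herm(K)$ and $x\in\tW_i(K)$ we have
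\begin{equation}\label{eq_scaling}
\Phi_s(\lambda^d(h))=\lambda^d(s_*h),\qquad (cs)_*h=\fdiag{c}s_*h,\qquad \Phi_{cs}(x)=\fdiag{c}^i\Phi_s(x).
\end{equation}
We define the ring
\[ R=\Inv(S,W), \]
its subgroups $R_i=\{\theta\in R\mid\theta(cs)=\fdiag{c}^i\theta(s)\text{ for all }c,s\}$, and the ring morphism
\[ \Psi:\tW(k)\to R,\qquad \Psi(x)(s)=\Phi_s(x_K)\quad\text{for } s\in S(K). \]
Since Morita equivalences can be composed, $S$, $R$ and $\Psi$ depend up to isomorphism only on the Brauer class of $A$.

Karpenko \cite[Thm 1.1]{Kar2} proved that a non-hyperbolic orthogonal involution stays non-hyperbolic over the function field of the Severi--Brauer variety. In our notation, for every $K/k$,
\begin{equation}\label{eq_karpenko}
\tW_1(K)\to\tW_1(K(X))\quad\text{is injective.}
\end{equation}

\begin{prop}\label{prop_psi}
We have $R=R_0\oplus R_1$, the morphism $\Psi$ is graded, and its kernel is $J=\Ker(W(k)\to W(k(X)))$.
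\end{prop}

\begin{proof}
Let $\theta\in R$ and $s\in S(K)$. By Serre's theorem there are unique $\theta_0(s),\theta_1(s)\in W(K)$ such that $\theta(cs_L)=\theta_0(s)+\fdiag{c}\theta_1(s)$ for all $L/K$ and $c\in L^\times$. Uniqueness shows that $\theta_i\in R_i$ and that the sum is direct. By \eqref{eq_scaling}, $\Psi$ is graded. The odd part of its kernel is zero by \eqref{eq_karpenko}. The even part consists of the classes which vanish over all splitting fields. This is $J$, because $W(K)\to W(K(X))$ is injective when $K$ splits $A$.
\end{proof}

\section{Specialization and residues}

In this section $M$ is $W$ or $H^*$ unless otherwise stated. We write $\{c\}$ for $\pfis{c}$ in the first case and for $(c)\in H^1$ in the second, so that $\{c\}\{-c\}=0$. We have $M(K((u)))=M(K)\oplus\{u\}M(K)$, and we set $\partial(x+\{u\}y)=y$. For $M=W$ this is the opposite of the second residue. If $E$ is an \'etale $K$-algebra, $\Tr_{E/K}$ is the Scharlau transfer along the trace map, or the corestriction.

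\subsection{Continuous functions}

Let $Z$ be a smooth geometrically integral variety over a field $K$, and let $M_\nr(Z)\subset M(K(Z))$ be the group of classes with zero residue at every point of codimension $1$. A \emph{continuous function} on $Z$ is a family of maps $f:Z(L)\to M(L)$, natural in the extension $L/K$, such that
\[ f(z(u))=f(z(0))_{L((u))}\qquad\text{for all }z(u)\in Z(L[[u]]). \]
For example, if $\alpha$ is an invariant of $\Herm$, then $a\mapsto\alpha(\fdiag{a}_\sigma)$ is continuous on $U$, since $\fdiag{a(u)}_\sigma\simeq\fdiag{a(0)}_\sigma$ by Hensel's lemma. The next two lemmas put well-known specialization arguments in a convenient form.

\begin{lem}\label{lem_arc}
Let $z\in Z$ be a point of codimension $1$. There are an extension $\kappa$ of $K(z)$ and an injective local $K$-morphism $\cO_{Z,z}\to\kappa[[u]]$ such that a class in $M(K(Z))$ is unramified at $z$ if and only if its image in $M(\kappa((u)))$ lies in $M(\kappa)$.
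\end{lem}

\begin{proof}
Let $K'$ be the perfect closure of $K$, and $z'$ the point of $Z_{K'}$ above $z$. The completed local ring at $z'$ is $K'$-isomorphic to $\kappa[[u]]$, where $\kappa=K'(z')$. The ramification index over $\cO_{Z,z}$ is odd, and $\kappa/K(z)$ is a union of extensions of odd degree, so $M(K(z))\to M(\kappa)$ is injective. Hence the residue at $z$ vanishes if and only if the residue at $z'$ does.
\end{proof}

\begin{lem}\label{lem_continuous}
Evaluation at the generic point is a bijection from the continuous functions on $Z$ to $M_\nr(Z)$. If $Z$ is open in an affine space, and the generic value of a continuous function $f$ is unramified on the whole affine space, then $f$ is constant.
\end{lem}

\begin{proof}
The generic value is unramified by Lemma \ref{lem_arc}. Let $z\in Z(L)$. Local coordinates at $z$ give a point $z'$ of $Z$ over $L'=L((u_1))\cdots((u_N))$ which lies above the generic point. Setting $u_N,\dots,u_1$ successively equal to $0$, we get $f(z')=f(z)_{L'}$. Since $M(L)\to M(L')$ is injective, $f$ is determined by its generic value.

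Conversely, by the Gersten conjecture (\cite{BGPW} for Witt groups, \cite{CHK} for \'etale cohomology), an unramified class comes from a unique class over each local ring of $Z$. It can therefore be evaluated at every point. The resulting function is continuous, since classes over $L[[u]]$ come from $L$.

Finally, an unramified class on an affine space comes from $M(K)$ \cite[10.1, 27.8]{GMS}.
\end{proof}

\subsection{The Severi--Brauer variety}

Let $Y\subset\Sigma$ be the variety of symmetric elements of rank $1$. The map $z\mapsto Az$ makes $Y$ the complement of the zero section in a line bundle $\cL$ on $X$, which becomes $\cO(-2)$ over a splitting field. A point $z\in Y(K)$ defines a splitting $s_z=(A_Kz,b_z)$, where
\[ b_z(v,w)\,z=\sigma(v)w, \]
and we have $s_{cz}=cs_z$. Conversely, if $s=(V,b)\in S(K)$ and $v\in V$ is nonzero, the endomorphism $z_v:w\mapsto b(v,w)v$ belongs to $Y(K)$, and $xz_v\mapsto xv$ is an isomorphism $s_{z_v}\simeq s$. Every $z\in Y(K)$ arises in this way, from $s=s_z$ and $v=z$.

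\begin{prop}\label{prop_unramified}
We have $\Inv(S,M)\simeq M_\nr(Y)$, and $R_i\simeq W_\nr(X,\cL^i)$ for $i=0,1$.
\end{prop}

\begin{proof}
Let $\theta\in\Inv(S,M)$ and $z(u)\in Y(L[[u]])$. Working in the splitting $s_{z(0)}=(V,b)$, we can write $z(u)=c(u)z_{v(u)}$ with $v(u)\in V[[u]]$ and $c(0)=1$. Then $c(u)$ is a square, so $s_{z(u)}\simeq s_{z(0)}$ over $L((u))$. Thus $z\mapsto\theta(s_z)$ is continuous on $Y$.

Conversely, let $f$ be continuous on $Y$ and $s=(V,b)\in S(K)$. The function $v\mapsto f(z_v)$ on $V\setminus\{0\}$ is constant by Lemma \ref{lem_continuous}, because $n\ge2$. We call its value $\theta(s)$. The two constructions are inverse to each other, and Lemma \ref{lem_continuous} gives the first isomorphism.

The group $R_i$ corresponds to the functions with $f(cz)=\fdiag{c}^if(z)$. Such a function amounts to an unramified class on each open subset of $X$ with a trivialization of $\cL$, the class being multiplied by $\fdiag{c}^i$ when the trivialization is multiplied by $c$. This is the definition of $W_\nr(X,\cL^i)$.
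\end{proof}

\subsection{Pencils of hermitian forms}

We now also allow $M=\tW_1$. Over a splitting field this functor is identified with $W$ by any $\Phi_s$, so $\partial$ is defined there, independently of $s$. The transfers $\Tr_{E/K}$ are defined for hermitian forms, and they commute with scalar extensions and with $\Phi_s$ for $s\in S(K)$.

A \emph{partial invariant} is a natural transformation $\beta:\Herm\to M$ defined only on the splitting fields of $A$. Let $K/k$ be any extension, and $a\in U^\circ(K)$. Let $E$ be the quotient of $K[T]$ by the reduced characteristic polynomial of $a$, and $\mu\in E$ the class of $T$. Over each field factor of $E$ the element $a-\mu$ has rank $n-1$, so these factors split $A$. We may therefore define
\begin{equation}\label{eq_transfer}
T_\beta(a)=\Tr_{E/K}\Big(\{\mu\}\cdot\partial\,\beta\big(\fdiag{a-\mu+u}_\sigma\big)\Big)\in M(K),
\end{equation}
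where $\beta$ is evaluated over the factors of $E((u))$. This is natural in $K$.

\begin{lem}\label{lem_reciprocity}
Let $\beta$ be an invariant of $\Herm$ defined on all extensions of $K$. If $M=\tW_1$, assume that $K$ splits $A$. Then for all $a\in U^\circ(K)$,
\[ \beta(\fdiag{a}_\sigma)-\beta(h_0)=T_\beta(a). \]
\end{lem}

\begin{proof}
Using a splitting in the case of $\tW_1$, we may assume that $M$ is $W$ or $H^*$. Consider
\[ \xi=\{-t\}\cdot\beta(\fdiag{a+t}_\sigma)\in M(K(t)). \]
By Lemma \ref{lem_continuous}, on the affine line $\xi$ can only ramify at $t=0$ and at the points $t=-\mu$ given by the factors of $E$. All these points are separable. The reciprocity law (\cite[Ch.~6, Thm 3.5]{Sch}, \cite[\S 9]{GMS}) says that the sum of the traces of the residues at these points is the residue at infinity, the uniformizers being $t$, $t+\mu$ and $1/t$. For $W$, this is Scharlau's formula rewritten with Euler's identity: if $p$ is the minimal polynomial of $\tau$, Scharlau uses the uniformizer $p(t)$ and the linear form $x\mapsto\Tr(x/p'(\tau))$.

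The residue at $0$ is $-\beta(\fdiag{a}_\sigma)$. Putting $u=t+\mu$, we see that the points $t=-\mu$ contribute $T_\beta(a)$. Over $K((1/t))$ we have $\fdiag{a+t}_\sigma\simeq\fdiag{t}h_0$, and by Serre's theorem $\beta(\fdiag{t}h_0)=\beta(h_0)+\{t\}y$ for some $y\in M(K)$. So $\xi=\{-t\}\beta(h_0)$ over this field, and the residue at infinity is $-\beta(h_0)$.
\end{proof}

\begin{lem}\label{lem_T_continuous}
If $M$ is $W$ or $H^*$, and $\beta$ is a partial invariant, then $T_\beta$ is continuous on $U^\circ$.
\end{lem}

\begin{proof}
Let $a(v)\in U^\circ(L[[v]])$, and let $E$ and $\mu$ be attached to $a(0)$. By Hensel's lemma, the \'etale algebra attached to $a(v)$ is $E[[v]]$, with a root $\mu(v)$ lifting $\mu$. In particular $\{\mu(v)\}=\{\mu\}$.

Choose a splitting $s=(V,b)$ over $E$. The module $V[[v]]$ is the orthogonal sum of the kernel and the image of $a(v)-\mu(v)$. The form $b$ on the kernel and the form $b(\cdot,(a(v)-\mu(v))\,\cdot)$ on the image are regular over $E[[v]]$. They are therefore extended from their reductions $\ell$ and $q$. Over $E((v))((u))$ we get
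\[ s_*\fdiag{a(v)-\mu(v)+u}_\sigma\simeq\fdiag{u}\ell\perp q\simeq s_*\fdiag{a(0)-\mu+u}_\sigma, \]
and the lemma follows from \eqref{eq_transfer}.
\end{proof}

\begin{lem}\label{lem_divisors}
Let $a\in U(K)$, and let $\Omega$ be the open subset of the affine space $A_K$ defined by $\sigma(g)ag\in U^\circ$. Then $\Omega$ is not empty, and the residue field of every point of codimension $1$ of $A_K$ outside $\Omega$ splits $A$.
\end{lem}

\begin{proof}
The map $g\mapsto\sigma(g)ag$ from $\mathrm{GL}_1(A_K)$ to $\Sigma_K$ has surjective differential, so it is smooth. In particular $\Omega\ne\emptyset$. Let $g$ be a point of codimension $1$ outside $\Omega$. It is enough to find an element of rank $n-1$ in $A_{K(g)}$. If $g$ is not invertible, it is such an element, since the matrices of smaller rank have codimension $4$.

If $g$ is invertible, then by flatness $a'=\sigma(g)ag$ lies in no closed subset of codimension $\ge2$ of $\Sigma_K$. We exhibit two such subsets, working with symmetric matrices over an algebraic closure.

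First, the symmetric matrices of corank $\ge2$ have codimension $3$. So those with an eigenspace of dimension $\ge2$ have codimension $\ge2$.

Second, the nilpotent symmetric matrices form a cone which meets the space of diagonal matrices only at $0$, so they have codimension $\ge n$. By homogeneity and semicontinuity, all fibres of the characteristic polynomial map $\Sigma\to\mathbb{A}^n$ have codimension $\ge n$. So the matrices with at most $n-2$ distinct eigenvalues have codimension $\ge2$.

As $a'\in U\setminus U^\circ$, its characteristic polynomial has exactly one multiple root $\mu$, which is double. Hence $\mu\in K(g)$, and $a'-\mu$ has rank $n-1$.
\end{proof}

\section{Modules of invariants}

\subsection{Descent from splitting fields}

\begin{thm}\label{thm_descent}
Let $M$ be $W$, $\tW_1$ or $H^*$. Every normalized partial invariant $\beta$ with values in $M$ extends to a unique normalized invariant $\alpha\in\Inv(\Herm,M)$. For all $K/k$ and $a\in U^\circ(K)$, we have $\alpha(\fdiag{a}_\sigma)=T_\beta(a)$.
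\end{thm}

\begin{proof}
Finite fields split $A$. Over an infinite field $K$, every element of $\Herm(K)$ is represented by some $a\in U^\circ(K)$, because the open set of Lemma \ref{lem_divisors} has a rational point. A normalized extension $\alpha$ satisfies $\alpha(\fdiag{a}_\sigma)=T_\beta(a)$ by Lemma \ref{lem_reciprocity}; when $M=\tW_1$, we check this over $K(X)$ and use \eqref{eq_karpenko}. This proves uniqueness and the formula.

For existence, note that by Lemma \ref{lem_reciprocity},
\begin{equation}\label{eq_agree}
T_\beta(a)=\beta(\fdiag{a}_\sigma)\quad\text{whenever $K$ splits $A$.}
\end{equation}
We claim that for any $K$, the element $T_\beta(a)$ depends only on the isometry class of $\fdiag{a}_\sigma$. If $M=\tW_1$, this follows from \eqref{eq_agree} over $K(X)$ and from \eqref{eq_karpenko}.

If $M$ is $W$ or $H^*$, fix $a\in U^\circ(K)$ and let $\Omega$ be as in Lemma \ref{lem_divisors}. The function
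\[ f(g)=T_\beta(\sigma(g)ag) \]
is continuous on $\Omega$ by Lemma \ref{lem_T_continuous}, so its generic value is unramified on $\Omega$. Let $z$ be a point of codimension $1$ of $A_K$ outside $\Omega$, and let $K(A_K)\subset\kappa((u))$ be the embedding given by Lemma \ref{lem_arc}. The field $\kappa$ splits $A$ by Lemma \ref{lem_divisors}. By \eqref{eq_agree}, the generic value of $f$ becomes
\[ \beta(\fdiag{\sigma(g)ag}_\sigma)=\beta(\fdiag{a}_\sigma) \]
over $\kappa((u))$, and this lies in $M(\kappa)$. So the generic value is unramified at $z$ too. By Lemma \ref{lem_continuous}, $f$ is constant, equal to $f(1)=T_\beta(a)$. This proves the claim.

We can now define $\alpha(\fdiag{a}_\sigma)=T_\beta(a)$ for $a\in U^\circ(K)$ when $K$ is infinite, and $\alpha=\beta$ when $K$ is finite. By \eqref{eq_agree}, this is an invariant which extends $\beta$. The constant $\alpha(h_0)\in M(k)$ vanishes over splitting fields, so $\alpha-\alpha(h_0)$ is a normalized extension.
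\end{proof}

\subsection{Structure of $I_A$}

\begin{thm}\label{thm_structure}
For each $\alpha\in I_A$ there are unique $\theta_0,\dots,\theta_n\in R$ such that
\begin{equation}\label{eq_expansion}
\Phi_s(\alpha(h))=\sum_{d=0}^n\theta_d(s)\lambda^d(s_*h)
\end{equation}
for all $K/k$, $s\in S(K)$ and $h\in\Herm(K)$. The map
\[ I_A\to\tW(k)\oplus R^n,\qquad\alpha\mapsto(\alpha(h_0),\theta_1,\dots,\theta_n) \]
is an isomorphism of $\tW(k)$-modules. The invariant $\alpha$ has values in $\tW_i$ if and only if $\alpha(h_0)\in\tW_i(k)$ and $\theta_d\in R_{i+d}$ for all $d>0$. In particular,
\[ \Inv(O(A,\sigma),W)\simeq W(k)\oplus W_\nr(X)^{\lfloor n/2\rfloor}\oplus W_\nr(X,\cL)^{\lceil n/2\rceil}. \]
\end{thm}

\begin{proof}
Let $\beta$ be a partial invariant with values in $\tW_i$, and $s\in S(K)$. Then $\Phi_s\circ\beta\circ s_*^{-1}$ is a Witt invariant of $\Quad_n$ over $K$. By Serre's theorem it equals $\sum\theta_d(s)\lambda^d$ for unique elements $\theta_d(s)\in W(K)$. Uniqueness shows that $\theta_d\in R$, and together with \eqref{eq_scaling} it gives $\theta_d(cs)=\fdiag{c}^{i+d}\theta_d(s)$.

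Conversely, let $\theta_d\in R_{i+d}$ for $0\le d\le n$. By \eqref{eq_scaling}, the element of $\tW_i(K)$ whose image under $\Phi_s$ is $\sum\theta_d(s)\lambda^d(s_*h)$ does not depend on $s$. So it defines a partial invariant. This partial invariant is normalized if and only if
\[ \theta_0=-\sum_{d>0}\theta_d\Psi(\lambda^d(h_0)), \]
and the right-hand side always belongs to $R_i$.

The normalized partial invariants with values in $\tW_i$ thus correspond bijectively to $\bigoplus_{d=1}^nR_{i+d}$. By Theorem \ref{thm_descent}, so do the normalized invariants. We add the constants, and take the sum over $i=0,1$ using Proposition \ref{prop_psi}. The map is $\tW(k)$-linear because each $\Phi_s$ is a ring morphism. The last formula follows from Proposition \ref{prop_unramified}.
\end{proof}

In other words, the action of $\tW(k)$ on the normalized invariants extends to $R$, and they form a free $R$-module with basis $\lambda^d-\lambda^d(h_0)$, $1\le d\le n$.

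\subsection{Cohomological invariants}

If $n$ is odd, $A$ is split and Serre's theorem applies. In the remaining case we have:

\begin{thm}\label{thm_cohom}
If $n$ is even, then for every $m\ge0$,
\[ \Inv(O(A,\sigma),H^m)\simeq H^m(k)\oplus\bigoplus_{i=1}^{n/2}H^{m-2i+1}_\nr(Y). \]
\end{thm}

\begin{proof}
We use the description of the effect of similarities given in \cite{G3}. Let $P$ be $\Quad_n$ or $S$, and $\theta\in\Inv(P,H^*)$. By Serre's theorem there is a unique invariant $\theta'$ with $\theta(cx)=\theta(x)+(c)\theta'(x)$. Computing $\theta(cc'x)$ in two ways, with $c$ an indeterminate, gives $\theta'(c'x)=\theta'(x)$.

Set $v_{2i-1}=w_{2i}'$. From $w_d(\fdiag{c}q)=\sum_j\binom{n-j}{d-j}(c)^{d-j}w_j(q)$ and $(c)^2=(c)(-1)$, we see that $v_{2i-1}$ is the sum of $(n-2i+1)w_{2i-1}=w_{2i-1}$ and a combination of the $w_j$ with $j<2i-1$. So $1$, the $v_{2i-1}$ and the $w_{2i}$ form a basis of $\Inv(\Quad_n,H^*)$ over any field.

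As in the proof of Theorem \ref{thm_structure}, a partial invariant can be written uniquely as
\[ \beta(h)=\theta_0(s)+\sum_{i=1}^{n/2}\big(\theta_{2i-1}(s)v_{2i-1}(s_*h)+\theta_{2i}(s)w_{2i}(s_*h)\big) \]
with $\theta_d\in\Inv(S,H^*)$. Such an expression is independent of $s$ if and only if $\theta_0'=0$ and $\theta_{2i}=\theta_{2i-1}'$ for all $i$. The condition $\beta(h_0)=0$ determines $\theta_0$, which then satisfies $\theta_0'=0$. So the normalized partial invariants of degree $m$ correspond to arbitrary families $\theta_{2i-1}\in\Inv(S,H^{m-2i+1})$. We conclude by Theorem \ref{thm_descent} and Proposition \ref{prop_unramified}.
\end{proof}

\section{Generators and relations}

\subsection{General case}

Let $I_A^\lambda$ be the $\tW(k)$-submodule of $I_A$ generated by $\lambda^0,\dots,\lambda^n$.

\begin{coro}\label{cor_general}
The invariant $\sum_{d=0}^nx_d\lambda^d$, with $x_d\in\tW(k)$, is constant if and only if $x_d\in J$ for all $d>0$. Moreover,
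\[ I_A/I_A^\lambda\simeq\Coker(\Psi)^n. \]
If $\Psi$ is not surjective, some invariant with values in $W$ lies outside $I_A^\lambda$.
\end{coro}

\begin{proof}
By \eqref{eq_scaling}, the coefficients of $\sum x_d\lambda^d$ in \eqref{eq_expansion} are $\theta_d=\Psi(x_d)$. Theorem \ref{thm_structure} and Proposition \ref{prop_psi} give the first two statements. For the last one, recall that for invariants with values in $W$, the coefficients $\theta_1\in R_1$ and $\theta_2\in R_0$ are arbitrary.
\end{proof}

\subsection{Index at most $4$}

We use three results on a division algebra $D$ of exponent $2$ with Severi--Brauer variety $X$.
\begin{itemize}
\item The map $W(k)\to W(X)$ is surjective \cite{Pum}.
\item If $\gamma$ is a symplectic involution on $D$, scalar extension followed by Morita equivalence is an isomorphism $W^{-1}(D,\gamma)\to W(X,\cL_\gamma)$. Here $\cL_\gamma$ is the line bundle of skew-symmetric elements in the tautological ideal \cite{QT}.
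\item If $\dim X\le3$, the Witt group of $X$ with values in a line bundle maps isomorphically onto the corresponding unramified Witt group \cite[Cor.~10.3]{BW}.
\end{itemize}

\begin{prop}\label{prop_surjective}
If $\ind A\le4$, then $\Psi$ is surjective.
\end{prop}

\begin{proof}
The split case is Serre's theorem for square classes. Otherwise we may assume that $A$ is a division algebra of degree $2$ or $4$. Then $R_i=W(X,\cL^i)$ by Proposition \ref{prop_unramified} and the third result above. On the even component, $\Psi$ is the map $W(k)\to W(X)$.

On the odd component, $\Psi$ sends a hermitian space $(N,h)$ to the tensor product of $N$ with the tautological ideal, equipped with the $\cL$-valued form
\[ (x\otimes v,y\otimes w)\mapsto\sigma(v)h(x,y)w. \]
Write $\sigma=\mathrm{Int}(g)\circ\gamma$ with $\gamma$ symplectic. Left multiplication by $g^{-1}$ identifies $W(A,\sigma)$ with $W^{-1}(A,\gamma)$ and $\cL$ with $\cL_\gamma$. It turns our map into the isomorphism of \cite{QT}.
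\end{proof}

To compute $J$, we follow the method used by Walter for projective bundles \cite{Wal} and by Xie for quadrics \cite{Xie}.

\begin{prop}\label{prop_kernel}
If $\ind A\le4$ and $\nu$ is an Albert form of $A$, then $J=\nu W(k)$.
\end{prop}

\begin{proof}
The split case is trivial, and in index $2$ this is the classical Witt kernel of a conic. So we may assume that $A$ is a division algebra of degree $4$. As $\dim X=3$, the ideal $J$ is the kernel of $W(k)\to W(X)$.

We first show that $J$ is principal. Let $\cE_j$ be the indecomposable vector bundle on $X$ which becomes a sum of copies of $\cO(j)$ over a splitting field. Thus $\cE_0=\cO_X$, $\cE_2=\cL^{-1}$, and $\cE_{-1}$ is dual to $\cE_1$. By \cite{Brn}, there is a semiorthogonal decomposition
\[ \mathcal{D}=D^b(X)=\fdiag{\cE_{-1},\cE_0,\cE_1,\cE_2}. \]
The subcategories $\fdiag{\cE_0}$ and $\mathcal{B}=\fdiag{\cE_{-1},\cE_0,\cE_1}$ are stable under the usual duality. So we can use the localization sequence of triangular Witt groups, and $W^0(\mathcal{D})=W(X)$ \cite{Bal,BW}.

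The quotient $\mathcal{B}/\fdiag{\cE_0}$ has a semiorthogonal decomposition into two subcategories which are exchanged by the duality. The triangle which decomposes an object is functorial. For a symmetric space it is therefore self-dual, and it exhibits a lagrangian. Hence all Witt groups of this quotient vanish, and $W^0(\mathcal{B})=W^0(\fdiag{\cE_0})=W(k)$. It follows that $J$ is the image of the boundary map
\[ W^{-1}(\mathcal{D}/\mathcal{B})\to W^0(\mathcal{B})=W(k). \]

Now $\mathcal{D}/\mathcal{B}\simeq\fdiag{\cE_2}\simeq D^b(k)$. A $k$-linear duality on $D^b(k)$, shifted or not, sends the generator $G$ to some $G[m]$. A symmetric space is then the sum of a hyperbolic space and, if $m$ is even, of a symmetric or alternating form on a sum of copies of $G[m/2]$. So $W^{-1}(\mathcal{D}/\mathcal{B})$ is zero, or is generated by the scalar multiples of a single form. The boundary map commutes with scaling, so $J=eW(k)$ for some $e$.

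We have $e\in I^2(k)$, because $k$ is algebraically closed in $k(X)$. Over $k(X)$, $\nu$ is a $6$-dimensional form in $I^3$, hence hyperbolic. So $\nu=e\eta$ for some $\eta\in W(k)$, and $\dim\eta$ is odd since $e_2(\nu)\ne0$.

Consider an ordering of $k$. If its real closure splits $A$, then $e$ has signature $0$. If not, $\nu$ has signature $\pm4$. By Pfister's local-global principle, $(16-\nu^2)e$ is killed by a power of $2$. Thus the $W(k)$-module $J/\nu W(k)$ is killed both by $\eta$ and by a power of $2$. The only prime ideal of $W(k)$ containing $2$ is $I(k)$, and it does not contain $\eta$. So this module is zero.
\end{proof}

\begin{thm}\label{thm_four}
Assume that $n$ is even and $\ind A\le4$, and let $\nu$ be an Albert form of $A$. The $\tW(k)$-module $I_A$ is presented by the generators $\lambda^0,\dots,\lambda^n$ and the relations
\[ \nu\lambda^{2i+1}=0,\qquad\nu\lambda^{2i}=\binom{n/2}{i}\nu\lambda^0. \]
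In particular, $\sum x_d\lambda^d$ is constant if and only if $x_d\in\nu W(k)$ for all $d>0$, and its value is then $\sum_i\binom{n/2}{i}x_{2i}$.
\end{thm}

\begin{proof}
By Corollary \ref{cor_general} and Propositions \ref{prop_surjective} and \ref{prop_kernel}, we only have to compute the constants $\nu\lambda^d$. They vanish for odd $d$, since $\nu\tW_1(k)$ lies in the odd part of $\Ker\Psi$. For even $d$ and $\ind A\le2$, they are given by \cite[Prop.~4.6]{G4}.

If $\ind A=4$, choose a Morita equivalence between $(A,\sigma)$ and $(D,\tau)=(Q_1,\gamma_1)\otimes(Q_2,\gamma_2)$, where the $\gamma_j$ are the canonical involutions. We evaluate on the sum of $n/4$ copies of $\fdiag{1}_\tau$, so it is enough to show that
\[ \nu\lambda_t(\fdiag{1}_\tau)=\nu(1+t^2)^2. \]
By \cite{G2}, $\lambda^4(\fdiag{1}_\tau)$ is the determinant of $\tau$, which is trivial. Also by \cite{G2}, $\fdiag{2}\lambda^2(\fdiag{1}_\tau)$ is the form $\mathrm{Trd}_D(\tau(x)x)$ on the skew-symmetric elements. These elements are the sums of pure quaternions of $Q_1$ and $Q_2$, so this form has Witt class $n_1+n_2-2$, where $n_j$ is the norm form of $Q_j$. We may take $\nu=n_1-n_2$. Since $n_j^2=4n_j$, we get $\nu(n_1+n_2-2)=2\nu$, and $\fdiag{2}\cdot2\nu=2\nu$.
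\end{proof}

\subsection{Index at least $8$}

Suppose that $(A,\sigma)$ is totally decomposable, that is, a tensor product of quaternion algebras with involution. By Becher's theorem \cite{Bec}, for every splitting $(V,b)$ over a field $K$, the form $b$ is similar to a Pfister form. This Pfister form is unique, and we denote it by $\pi(A_K,\sigma_K)$. It defines an element
\[ \pi\in R_0, \]
which we will show is not always in the image of $\Psi$.

Let $[a,c]$ be the quaternion algebra generated by $i,j$ with $i^2=a$ and $j^2=c$, equipped with the orthogonal involution which fixes $i$ and sends $j$ to $-j$. If $a$ is a square, $[a,c]$ is adjoint to $\pfis{c}$. We also recall the standard formula (see \cite{TW})
\begin{equation}\label{eq_index}
\ind\big(C_{K((t))}\otimes(a,t)\big)=2\ind C_{K(\sqrt a)},
\end{equation}
valid for a central simple $K$-algebra $C$ and a non-square $a\in K^\times$.

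\begin{lem}\label{lem_triality}
If $(A,\sigma)$ is totally decomposable of degree $8$, then $\pi=\Psi(\chi)$ for some $\chi\in I^2(k)$ with $e_2(\chi)=[A]$.
\end{lem}

\begin{proof}
By triality \cite[(42.3), (42.11)]{KMRT}, $(A,\sigma)$ is a component of the even Clifford algebra of an $8$-dimensional form $\chi\in I^2(k)$. We scale $\chi$ so that it represents $1$. Over a splitting field $K$, the form $\chi_K$ has trivial Clifford invariant, so it is a Pfister form. Both components of its even Clifford algebra are then adjoint to $\chi_K$ \cite[(35.1)]{KMRT}.
\end{proof}

For a quadratic field extension $l/K$, we write $\varepsilon_*:W(l)\to W(K)$ for the transfer along a nonzero linear form $\varepsilon$ with $\varepsilon(1)=0$. Its kernel is the image of $W(K)$, and it sends $I^m(l)$ into $I^m(K)$ \cite[\S 34]{EKM}. The next lemma is the observation behind Barry's invariant \cite{Bar}.

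\begin{lem}\label{lem_albert}
Let $l=K(\sqrt a)$, let $C$ be a central simple $K$-algebra, and let $\nu$ be an Albert form of $C_l$. If $\varepsilon_*\nu=0$, then $[C]$ is the sum of a symbol $(a,c)$ and two other symbols.
\end{lem}

\begin{proof}
The Witt class of $\nu$ comes from $K$. Quadratic extensions are excellent, so $\nu\simeq(\nu_0)_l$ for a $6$-dimensional form $\nu_0$ over $K$. The discriminant of $\nu_0$ is $1$ or $a$. Multiplying one diagonal entry by $a$ if necessary, we may assume that $\nu_0\in I^2(K)$. Then $e_2(\nu_0)$ is a sum of two symbols, and $[C]-e_2(\nu_0)$ is split by $l$.
\end{proof}

The following lemma is essentially Tignol's theorem \cite{Tig1}. We include a proof of the form we need.

\begin{lem}\label{lem_tignol}
Let $D$ be a division algebra of degree $8$ and exponent $2$ over a field $k_0$. There are a subfield $L=k_0(\sqrt{a_1},\sqrt{a_2})$ of $D$ of degree $4$, elements $c_1,c_2\in k_0^\times$, and a biquaternion algebra $B$ over $k_0$, such that
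\[ [B]=[D]+(a_1,c_1)+(a_2,c_2). \]
\end{lem}

\begin{proof}
By Rowen's theorem \cite{Row}, $D$ has a maximal subfield $k_0(\sqrt{a_1},\sqrt{a_2},\sqrt{a_3})$. Let $l=k_0(\sqrt{a_1})$. The algebra $D_l$ has exponent $2$ and is split by a biquadratic extension, so $[D_l]=(a_2,x)+(a_3,y)$ with $x,y\in l^\times$ \cite{Tig2}.

The $4$-dimensional forms $\pfis{a_2}\varepsilon_*\fdiag{x}$ and $\pfis{a_3}\varepsilon_*\fdiag{y}$ lie in $I^2(k_0)$. Their Clifford invariants are $(a_2,N_{l/k_0}x)$ and $(a_3,N_{l/k_0}y)$, which are equal since $[D_l]$ has trivial corestriction. The two forms are therefore similar, say
\[ \pfis{a_2}\varepsilon_*\fdiag{c_2x}\simeq\pfis{a_3}\varepsilon_*\fdiag{y}\qquad(c_2\in k_0^\times). \]
Then $\pfis{a_2,c_2x}-\pfis{a_3,y}$ has zero transfer. It is the class of an Albert form of $(D\otimes(a_2,c_2))_l$, and Lemma \ref{lem_albert} applies.
\end{proof}

\begin{prop}\label{prop_exotic}
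Suppose that there is a division algebra $D$ of degree $8$ and exponent $2$ over $k_0$ which is not a product of three quaternion algebras. Then over $k=k_0((t_1))((t_2))$ there is a totally decomposable $(A,\sigma)$ of degree $16$ and index $8$ such that $\pi\notin\Psi(W(k))$.
\end{prop}

\begin{proof}
We keep the notation of Lemma \ref{lem_tignol}. Note that $B_L\sim D_L$ has index $2$. Let $\sigma_B$ be the product of the canonical involutions of the two factors of $B$. For $K/k_0$ and $\tau=(\tau_1,\tau_2)\in(K^\times)^2$, we set
\[ (A_\tau,\sigma_\tau)=[a_1,\tau_1]\otimes[a_2,\tau_2]\otimes(B,\sigma_B)_K. \]
Let $(A,\sigma)$ be the algebra obtained for $K=k$ and $\tau=(t_1,t_2)$. By \eqref{eq_index}, its index is $4\ind B_L=8$.

Assume that $\pi=\Psi(\phi)$. By Springer's theorem,
\[ \phi=\phi_{00}+\fdiag{t_1}\phi_{10}+\fdiag{t_2}\phi_{01}+\fdiag{t_1t_2}\phi_{11} \]
with coefficients in $W(k_0)$. For any $K/k_0$ and any $\tau$ such that $A_\tau$ is split, we then have in $W(K)$
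\begin{equation}\label{eq_universal}
\pi(A_\tau,\sigma_\tau)=\phi_{00}+\fdiag{\tau_1}\phi_{10}+\fdiag{\tau_2}\phi_{01}+\fdiag{\tau_1\tau_2}\phi_{11}.
\end{equation}
Indeed, $t_i\mapsto\tau_ix_i^2$ embeds $k$ in $K((x_1))((x_2))$. The identity holds over this field, and $W(K)$ injects into its Witt ring.

Let $u,w$ be indeterminates and $E=k_0((w))$. We make three substitutions over $E((u))$:
\[ \begin{array}{c|c|c|c}
\tau & a & a' & \phi' \\ \hline
(u,w) & a_1 & a_2 & \phi_{10}+\fdiag{w}\phi_{11}\\
(w,u) & a_2 & a_1 & \phi_{01}+\fdiag{w}\phi_{11}\\
(u,uw) & a_1a_2 & a_2 & \phi_{10}+\fdiag{w}\phi_{01}
\end{array} \]
In each row, $\phi'\in W(E)$ is the coefficient of $\fdiag{u}$ in the right-hand side of \eqref{eq_universal}. Moreover
\[ (A_\tau,\sigma_\tau)\simeq[a,u]\otimes(A',\sigma'), \]
where $(A',\sigma')$ is defined over $E$, orthogonal and totally decomposable, with $A'=(a',w)\otimes B$. This is clear in the first two rows. In the third, let $(i_1,j_1)$ and $(i_2,j_2)$ be the generators of the first two factors of $A_\tau$. Then $(i_1i_2,j_1)$ generates $[a_1a_2,u]$. It commutes with the symmetric elements $i_2$ and $j_1j_2/u$, which generate $(a_2,w)$.

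Fix a row, and let $l=E(\sqrt a)$. We claim that
\begin{equation}\label{eq_claim}
\phi'_l\in I^2(l)\qquad\text{and}\qquad e_2(\phi'_l)=[A'_l].
\end{equation}
Let $\chi\in I^2(E)$ be the form attached to $(A',\sigma')$ by Lemma \ref{lem_triality}, and let $K$ be the function field of the Severi--Brauer variety of $A'_l$. Over $K((u))$, the algebra $A_\tau$ is split and $\pi(A_\tau,\sigma_\tau)=\pfis{u}\chi$. Comparing the coefficients of $\fdiag{u}$ in \eqref{eq_universal}, we get $(\phi'+\chi)_K=0$. By \eqref{eq_index}, $A'_l$ has index $2\ind B_L=4$. So Proposition \ref{prop_kernel} gives
\[ (\phi'+\chi)_l=\nu\eta, \]
where $\nu$ is an Albert form of $A'_l$ and $\eta\in W(l)$. If $\dim\eta$ is even, \eqref{eq_claim} follows.

Suppose that $\dim\eta$ is odd. After scaling $\nu$, we may assume that $\eta\equiv1$ modulo $I^2(l)$, so that $\nu\equiv(\phi'+\chi)_l$ modulo $I^4(l)$. Then $\varepsilon_*\nu$ is a $12$-dimensional form in $I^4(E)$. It is hyperbolic by the Arason--Pfister Hauptsatz. By Lemma \ref{lem_albert}, $[A']$ is the sum of a symbol with first entry $a$ and two other symbols.

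On the other hand, in each row we can write $[B]=[D]+(a,c)+(a',c')$ with $c,c'\in k_0^\times$. It follows that $[D]+(a',c'w)$ is a sum of three symbols over $E$. Consider the specialization $H^2(E)\to H^2(k_0)$ attached to the uniformizer $c'w$. It is the identity on $H^2(k_0)$, sends symbols to symbols, and kills $(a',c'w)$. So $[D]$ is a sum of three symbols over $k_0$, contrary to our hypothesis. This proves \eqref{eq_claim}.

Now write $\phi'=\psi+\fdiag{w}\psi'=(\psi+\psi')-\pfis{w}\psi'$ as in the table, and extend scalars to $L((w))$, where $[A']=[D_L]$. We have $I^2(L((w)))=I^2(L)\oplus\pfis{w}I(L)$, so \eqref{eq_claim} gives
\[ [D_L]=e_2((\psi+\psi')_L)+(w)\cdot e_1(\psi'_L). \]
Hence $e_1(\psi'_L)=0$, both $\psi_L$ and $\psi'_L$ are in $I^2(L)$, and $e_2(\psi_L)+e_2(\psi'_L)=[D_L]$. The three rows thus give, over $L$,
\[ e_2(\phi_{10})+e_2(\phi_{11})=e_2(\phi_{01})+e_2(\phi_{11})=e_2(\phi_{10})+e_2(\phi_{01})=[D_L]. \]
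Adding the three expressions, we find $[D_L]=0$. This is absurd, as $D_L$ has index $2$.
\end{proof}

We can now show that the bound in Theorem \ref{thm_four} is optimal.

\begin{thm}\label{thm_sharp}
Let $m\ge3$. Every field of characteristic not $2$ has an extension $k$ with a Brauer class of exponent $2$ and index $2^m$ such that the following holds. For every $(A,\sigma)$ in this class, there is an invariant in $\Inv(O(A,\sigma),W)$ which is not a combination of $\lambda^0,\dots,\lambda^n$ with coefficients in $\tW(k)$.
\end{thm}

\begin{proof}
The morphism $\Psi$ is graded and depends only on the Brauer class. By Corollary \ref{cor_general}, it is therefore enough to find a totally decomposable $(A,\sigma)$ of index $2^m$ with $\pi\notin\Psi(W(k))$.

Indecomposable division algebras of degree $8$ and exponent $2$ were first constructed in \cite{ART}, and they exist over a suitable extension of any field \cite[\S 5]{Kar1}. So Proposition \ref{prop_exotic} settles the case $m=3$.

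Given an example $(A,\sigma)$ of index $2^m$ over $k$, consider $[x,y]\otimes(A,\sigma)$ over $k((x))((y))$. It has index $2^{m+1}$ by \eqref{eq_index}. Suppose that its Pfister form comes from
\[ \phi_0+\fdiag{x}\phi_1+\fdiag{y}\phi_2+\fdiag{xy}\phi_3,\qquad\phi_j\in W(k). \]
For any splitting field $K$ of $A$, this class equals $\pfis{y}\pi(A_K,\sigma_K)$ over $K((\sqrt x))((y))$. Hence $\pi(A_K,\sigma_K)=(\phi_0+\phi_1)_K$ for all such $K$, which is a contradiction.
\end{proof}

Explicitly, the missing invariant can be taken to be $\pi\cdot(\lambda^2-\lambda^2(h_0))$. Its values are given over every field by the transfer formula \eqref{eq_transfer}.

\begin{rem}
Since $W(k)\to W(X)$ is surjective \cite{Pum}, Proposition \ref{prop_exotic} also gives a Severi--Brauer variety $X$ of dimension $7$ for which $W(X)\to W_\nr(X)$ is not surjective.
\end{rem}

\begin{rem}
In index at least $8$, Theorem \ref{thm_structure} describes the invariants in terms of $R$, but we do not give generators of $R$. In particular, we do not know whether $\Psi$ is surjective for every product of three quaternion algebras.
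\end{rem}

\end{document}
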